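\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Denseness of integrals of $\log\zeta(s)$]{On the denseness of integrals of the logarithm of the Riemann zeta-function: a criterion and an unconditional theorem}
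\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Endo and Inoue proved that the values of $\int_0^t\log\zeta(\s+iu)\,du$ are dense in $\CC$ if only finitely many zeros lie to the right of the line $\Re s=\s$. We show that it is enough that the total distance from the line of such zeros, up to height $T$, be at most $(\log T)^{1-\s-\e}$. For the integral of any real order $m>0$, we prove that universality for continuous functions holds if and only if this total distance is $O(T^{1-m})$. Without any hypothesis, we prove that the values of $\int_t^{t+h}\log\zeta(1/2+iu)\,du$ are dense for every $h>0$. After division by $h$, this remains true for windows which exceed the mean spacing of the zeros by an arbitrarily slowly growing factor.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of results}}

This paper is concerned with the values taken by integrals of $\log\zeta(s)$ along vertical lines. The subject goes back to the following theorem.

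\begin{theorem*}[Bohr in 1916 \cite{B}]
If $1/2<\s\le1$, then the values $\log\zeta(\s+it)$, $t\in\RR$, are dense in $\CC$.
\end{theorem*}

On the critical line the corresponding question is open, even under the Riemann Hypothesis. See \cite{KN} for a conditional result and \cite{GS} for related negative results.

\begin{problem}\label{DP}
Does Bohr's theorem hold for $\s=1/2$?
\end{problem}

With this problem in view, Endo and Inoue \cite{EI} studied the iterated integrals $\eta_m$ introduced in \cite{I1}. We define them for every real $m>0$ and $t\ge0$ by
\[
\eta_m(\s+it)=\frac1{\Gamma(m)}\int_0^t(t-u)^{m-1}\log\zeta(\s+iu)\,du
+\frac{i}{\Gamma(m)}\int_0^\infty(t+ix)^{m-1}\log\zeta(\s+x)\,dx .
\]
Powers take their principal values, and $\log\zeta$ is continued horizontally from the right. On the real axis we take its limit from above, and at a positive ordinate of a zero its limit from below. For integers $m$, the binomial theorem shows that this is the function of \cite{EI}. In particular, $\eta_1(\s+it)$ differs from $\int_0^t\log\zeta(\s+iu)\,du$ by a constant. We write $\rho=\beta+i\gamma$ for the nontrivial zeros, counted with multiplicity.

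\begin{theorem*}[Endo and Inoue in 2020 \cite{EI}]
Let $1/2\le\s<1$. The values $\eta_1(\s+it)$, $t\ge0$, are dense in $\CC$ if only finitely many zeros have $\beta>\s$. For an integer $m\ge2$, the values $\eta_m(\s+it)$ are dense if and only if no zero has $\beta>\s$.
\end{theorem*}

The later papers \cite{E}, \cite{EIM}, \cite{I2}, \cite{N} deal mainly with integrals along horizontal lines, and we know of no earlier weakening of the hypothesis for $m=1$. The zero-free half-plane announced in \cite{O} would verify that hypothesis for $\s\ge7/8$; we do not use it.

We shall see that the relevant quantity is
\[
\Delta_\s(T)=\sum_{0<\gamma<T,\ \beta>\s}(\beta-\s).
\]
Our first result is an exact criterion, valid for all orders and also on the critical line.

\begin{theorem}\label{T1}
Let $1/2\le\s<1$, and let $m>0$ be real. The following are equivalent.
\begin{itemize}
\item[(I)] $\Delta_\s(T)=O(T^{1-m})$ as $T\to\infty$.
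\item[(II)] The function $\eta_m(\s+it)$ is bounded on a set of $t\ge0$ of positive lower density.
\item[(III)] For every $H>0$, every continuous $f:[0,H]\to\CC$ and every $\e>0$,
\[
\liminf_{T\to\infty}\frac1T\meas\Big\{t\in[0,T]\;\Big|\;\sup_{0\le v\le H}|\eta_m(\s+it+iv)-f(v)|<\e\Big\}>0 .
\]
\end{itemize}
If $m>1$, they are also equivalent to the denseness of $\{\eta_m(\s+it)\mid t\ge0\}$ in $\CC$.
\end{theorem}

For $m=1$, condition (I) says that $\sum_{\beta>\s}(\beta-\s)$ converges, and for $m>1$ it says that no zero has $\beta>\s$. Thus Theorem \ref{T1} contains the theorem of Endo and Inoue. For $m<1$ it is a zero density estimate. By Ingham's bound $N(\s,T)\ll T^{3(1-\s)/(2-\s)}(\log T)^5$ \cite[Theorem 9.19 (B)]{T}, statement (III) holds unconditionally for $0<m<(2\s-1)/(2-\s)$.

For denseness alone, $T^{m-1}\Delta_\s(T)$ may tend to infinity. Put
\[
V(T)=\frac{(\log T)^{1/2}}{(\log\log T)^{m+1/2}}\quad(\s=1/2),\qquad
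V(T)=\frac{(\log T)^{1-\s}}{(\log\log T)^{m+1}}\quad(1/2<\s<1).
\]

\begin{theorem}\label{T2}
Let $1/2\le\s<1$ and $0<m\le1$. There is $c=c(\s,m)>0$ such that the following statements hold for any fixed $a\in\CC$ and $\e>0$.
\begin{itemize}
\item[(i)] If $T$ is large and $\Delta_\s(2T)\le c\,T^{1-m}V(T)$, then
\[
\meas\{t\in[T,2T]\mid|\eta_m(\s+it)-a|<\e\}\ge T^{1-2/\log\log T}.
\]
Hence $\{\eta_m(\s+it)\mid t\ge0\}$ is dense in $\CC$ if the hypothesis holds for an unbounded set of $T$.
\item[(ii)] If this set of values is dense, then $\Delta_\s(T)\ll T^{1-m}\log T$ for an unbounded set of $T$.
\item[(iii)] If $\s>1/2$, $\delta>0$ and $\Delta_\s(T)\ge T^{1-m}(\log T)^{1-\s+\delta}$, then the measure in {\rm(i)} is $O(T^{1-\delta'})$, where $\delta'=\delta'(\s,\delta)>0$.
\end{itemize}
\end{theorem}

For example, the values of $\int_0^t\log\zeta(1/2+iu)\,du$ are dense if $O((\log T)^{1/2-\e})$ zeros up to height $T$ lie off the critical line. By (iii), the exponent $1-\s$ is the threshold for the measure estimate in (i) when $\s>1/2$.

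By (ii), unconditional denseness of $\int_0^t\log\zeta(1/2+iu)\,du$ would give $N(\alpha,T)\ll_\alpha\log T$ along a sequence, for every $\alpha>1/2$. This is far beyond what is known. However, every hypothesis can be removed if the lower limit of integration moves with $t$. Put
\[
I_h(t)=\frac1{\min(h,1)}\int_t^{t+h}\log\zeta(\tfrac12+iu)\,du\quad(h>0),\qquad I_0(t)=\log\zeta(\tfrac12+it).
\]

\begin{theorem}\label{T3}
Let $0<\delta<1/2$ and $T\ge T_0(\delta)$. Let $0\le h\le(\log T)^{1/2-\delta}$, and let $a\in\CC$ satisfy $|a|\le\log\log T$. Then there is $t\in[T,2T]$ such that
\[
|I_h(t)-a|\ll_\delta\big(1+\min(h,1)\log T\big)^{-\delta/16}.
\]
In particular, $\{\int_t^{t+h}\log\zeta(1/2+iu)\,du\mid t\ge0\}$ is dense in $\CC$ for each fixed $h>0$.
\end{theorem}

Thus Problem \ref{DP} has an affirmative answer, unconditionally, once $\log\zeta$ is averaged over windows of length $h\le1$ with $h\log T\to\infty$. For $h=0$ the error is an absolute constant.

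We now describe the plan of the proofs. As in \cite{EI}, we pass to the horizontal integrals
\[
\te_m(s)=\frac1{\Gamma(m)}\int_0^\infty x^{m-1}\log\zeta(s+x)\,dx\quad(m>0),\qquad \te_0(s)=\log\zeta(s).
\]
Theorems \ref{T1} and \ref{T2} will follow from the next result, which is unconditional. Its first part allows us to cancel a large contribution of the zeros to within $\e$.

\begin{theorem}\label{T4}
Let $1/2\le\s<1$ and $m>0$. There is $c_1=c_1(\s,m)>0$ with the following property. Fix $\e>0$ and a continuous $f:[0,H]\to\CC$. If $T$ is large and $J\subset[T,2T]$ is an interval of length $U=T^{9/10}$, then
\begin{itemize}
\item[(i)] $\meas\{t\in J\mid|\te_m(\s+it)-a|<\e\}\ge UT^{-1/\log\log T}$ for all $|a|\le c_1V(T)$;
\item[(ii)] $\meas\{t\in J\mid\sup_{0\le v\le H}|\te_m(\s+it+iv)-f(v)|<\e\}\gg U$.
\end{itemize}
\end{theorem}

For integers $m$ and $\s>1/2$, the size $V(T)$ is the range of the large deviation estimates in \cite{I2}, \cite{EIM}, and the analogue of (ii) on $[T,2T]$ follows from Endo's universality theorem \cite{E}.

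To prove Theorems \ref{T3} and \ref{T4} we use weights as in Soundararajan's resonance method \cite{So}. Fix an integer $k\ge2$, and put
\[
L=\log T,\qquad U=T^{9/10},\qquad \kappa=L/(20k),\qquad X=e^{\kappa/2}.
\]
From now on $J$ is an interval of length $U$ on which $t\asymp T$. Implied constants may depend on $k,m,\s$ and $H$.

Let $z_p=e^{i\theta_p}$, for primes $p$, be independent and uniformly distributed on the unit circle, and let $\|\cdot\|$ be the corresponding $L^2$-norm. For a positive rational $q=\prod p^{v_p}$ put $z(q)=\prod z_p^{v_p}$ and $\hgt(q)=\sum|v_p|\log p$. A \emph{polynomial} is a finite sum $F=\sum\widehat F(q)z(q)$. Its \emph{height} is the largest $\hgt(q)$ which occurs, and we write $F(t)=\sum\widehat F(q)q^{-it}$. A \emph{resonator} is a polynomial $R$ of height at most $\kappa$ with $\|R\|=1$. Given $J$ and $R$, we put
\[
\EE f=\int_Jf(t)|R(t)|^2dt\Big/\int_J|R(t)|^2dt .
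\]
Finally, with Selberg's weights $\Lambda_X(n)=\Lambda(n)\min\{1,\log(X^2/n)/\log X\}$, let
\[
P_m(s)=\sum_{2\le n\le X^2}\frac{\Lambda_X(n)}{n^s(\log n)^{m+1}} .
\]

\begin{proposition}\label{P1}
Let $m\ge0$ and $\s\ge1/2$. Uniformly for all $J$ and all resonators,
\begin{equation}\label{P1a}
\EE|(\te_m-P_m)(\s+it)|\ll X^{1/2-\s}L^{-m}.
\end{equation}
If $m>0$, then also
\begin{equation}\label{P1b}
\EE\sup_{0\le v\le H}|(\te_m-P_m)(\s+it+iv)|\ll L^{1/k-m}.
\end{equation}
\end{proposition}

For a Lipschitz function $\Phi$ of finitely many $z_p$, put $\cE(\Phi)=\sum_p\|\partial\Phi/\partial\theta_p\|^2\log p$.

\begin{proposition}\label{P2}
Suppose that $\|\Phi\|=1$ and $\cE(\Phi)\le\kappa/2$. Then there is a resonator $R$, with $|\widehat R(q)|\le2|\widehat\Phi(q)|$ for all $q$, such that every $G=\sum_{1\le n\le X^2}g_nz(n)$ satisfies
\[
\EE|G(t)|\ll\|G\Phi\|+\Big(\frac1L\sum_p|g_p|^2\log p\Big)^{1/2}+\frac1L\sum_{n\ \mathrm{composite}}|g_n|\log n .
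\]
\end{proposition}

Proposition \ref{P1} says that Selberg's approximation \cite{S1} survives under an arbitrary resonator, with no loss from the zeros. Unweighted estimates for $\te_m$ are due to Inoue \cite{I1}, and Dobner \cite{D} earlier combined resonators with Selberg's estimates to study $\arg\zeta$. Proposition \ref{P2} says that a resonator can imitate any density $|\Phi|^2$ which is not too rough.

\section{\textbf{Proof of Proposition \ref{P1}}}

Distinct frequencies $\log q$ with $\hgt(q)\le4L/5$ differ by $\gg T^{-4/5}$. Hence the mean value theorem of Montgomery and Vaughan \cite{MV} gives
\begin{equation}\label{MV}
\frac1U\int_J|F(t)|^2dt=(1+O(T^{-1/10}))\|F\|^2
\end{equation}
for all polynomials of height at most $4L/5$. A translate $R(t-u)$ of a resonator is a resonator. So a bound for $\EE f(t)$ which is uniform in $J$ and $R$ also holds for $\EE f(t+u)$ when $u\ll\sqrt T$. We use this without further comment.

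Let $\Pi_\Theta$ be the orthogonal projection onto the polynomials of height at most $\Theta$.

\begin{lemma}\label{Schur}
If $G=\sum_pg_pz_p$, then the operator $F\mapsto\Pi_\Theta(G\,\Pi_\Theta F)$ has norm at most $2(\Theta\sum_p|g_p|^2/\log p)^{1/2}$.
\end{lemma}

\begin{proof}
Let $F_1,F_2$ have norm $1$ and height at most $\Theta$. We must bound $\sum_{p,q}|g_p\widehat F_1(q)\widehat F_2(pq)|$. The prime $p$ occurs in the factorization of $q$ or of $pq$. By the Cauchy--Schwarz inequality, the terms of the first kind contribute at most
\[
\Big(\sum_q|\widehat F_1(q)|^2\sum_{p:\,v_p(q)\ne0}\log p\Big)^{1/2}\Big(\sum_p\frac{|g_p|^2}{\log p}\sum_q|\widehat F_2(pq)|^2\Big)^{1/2}
\le\Big(\Theta\sum_p\frac{|g_p|^2}{\log p}\Big)^{1/2}.
\]
The terms of the second kind are treated symmetrically.
\end{proof}

Take independent random variables uniformly distributed on $[-a_j,a_j]$, where $a_j=j^{-5/4}/100$, and let $\psi(u)$ be the probability that their sum is at least $u$. Note that $\sum a_j<1/20$. By Fourier inversion,
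\begin{equation}\label{psi}
\psi(u)=\int_\RR\psi^*(\xi)e^{-(1+i\xi)u}d\xi,\qquad
\psi^*(\xi)=\frac1{2\pi(1+i\xi)}\prod_{j\ge1}\frac{\sinh(a_j(1+i\xi))}{a_j(1+i\xi)} .
\end{equation}
The $j$-th factor has modulus at most $e^{a_j}\min(1,1/(a_j|\xi|))$, so $\psi^*(\xi)\ll\exp(-|\xi|^{2/3})$. We use the mollifier
\[
M(s)=\sum_{n\le T^{3/20}}\psi\Big(\frac{\log n}L-\frac1{10}\Big)\frac{\mu(n)}{n^s}.
\]

\begin{lemma}\label{Moll}
Uniformly for $x\ge-1/L$ and all resonators, we have
\[
\EE|(\zeta M)(\tfrac12+x+it)-1|^2\ll T^{-x/12}.
\]
\end{lemma}

\begin{proof}
Put $s=\frac12+x+it$, $\tau=\sqrt{t/2\pi}$ and $S_\pm=\sum_n\psi(L^{-1}\log(n/\tau))\,n^{-1/2\mp x-it}$. For $x\le1/2$ and $2\pi y_1y_2=t$ with $y_1,y_2\ge1$, the approximate functional equation \cite[Theorem 4.15]{T} reads
\[
\zeta(s)=\sum_{n\le y_1}n^{-s}+\chi(s)\sum_{n\le y_2}n^{s-1}+O\big(y_1^{-1/2-x}+t^{-x}y_2^{x-1/2}\big),
\]
where $|\chi(s)|\asymp T^{-x}$. We take $y_1=\tau T^u$ and average against the even density $-\psi'(u)$. This gives $\zeta(s)=S_++\chi(s)\overline{S_-}+O(T^{-9/40})$, and here $M(s)\ll T^{3/40}$.

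For $x>1/2$ we use $\zeta(s)=\sum_{n\le t}n^{-s}+O(t^{-1/2-x})$ and van der Corput's bound $\sum_{y<n\le y'}n^{-it}\ll y^{1/2}t^{1/6}$ for $y'\le\min(2y,t)$ (see \cite[Theorem 4.11 and \S5.12]{T}). They give $\zeta(s)-S_+\ll T^{1/6-2x/5}\le T^{-x/15}$, and here $M(s)\ll L$. In both cases,
\begin{equation}\label{AFE}
|(\zeta M)(s)-1|\ll|S_+M(s)-1|+T^{-x}|S_-M(s)|+T^{-x/20}.
\end{equation}

Write $S_\pm M(s)=\sum_{l\le T^{7/10}}b_\pm(l)l^{-1/2-it}$. By \eqref{psi}, with $w=(1+i\xi)/L$ and $w'=(1+i\xi')/L$,
\[
b_\pm(l)=\iint\psi^*(\xi)\psi^*(\xi')\,\tau^wT^{w'/10}\,l^{\mp x-w}\prod_{p\mid l}\big(1-p^{\pm x-x+w-w'}\big)\,d\xi\,d\xi'.
\]
Only the bounded factor $\tau^w$ depends on $t$. Put $\Xi=2+|\xi|+|\xi'|+|x|L$. For $p\le T$, the factor belonging to $p$ has modulus at most $e_p:=C\min(1,\Xi L^{-1}\log p)$ with an absolute constant $C$.

We have $b_+(1)=1$ and $b_+(l)=0$ for $1<l\le T^{1/20}$. So in $S_+M-1$ we keep only $l>T^{1/20}$, where $l^{-x}\ll T^{-x/20}$. In the second term of \eqref{AFE} we have $T^{-x}l^x\ll T^{-x/20}$. Therefore Minkowski's inequality and \eqref{MV} give
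\begin{equation}\label{Mink}
\big(\EE|(\zeta M)(s)-1|^2\big)^{1/2}\ll T^{-x/20}\Big(1+\iint|\psi^*(\xi)\psi^*(\xi')|\,\|F_\Xi R^+\|\,d\xi\,d\xi'\Big),
\end{equation}
where $R^+=\sum|\widehat R(q)|z(q)$ and $F_\Xi=\sum_{l\le T^{7/10}}l^{-1/2}z(l)\prod_{p\mid l}e_p$.

Let $G=\sum_{p\le T}e_p\sum_{j\ge1}p^{-j/2}z_p^j$. The coefficients of $F_\Xi$ are at most those of $\exp G$. If $l'\mid l$, $l\le T^{7/10}$ and $\hgt(q)\le\kappa$, then $\hgt(l'q)\le L$. Hence the coefficients of $F_\Xi R^+$ are at most those of $\exp(\Pi_LG\Pi_L)R^+$, where $G$ acts by multiplication. We use Lemma \ref{Schur} for the terms with $j=1$ and the triangle inequality for the others. By Mertens' estimates, the norm of $\Pi_LG\Pi_L$ is
\[
\ll\Big(L\sum_p\frac{e_p^2}{p\log p}\Big)^{1/2}+\sum_{p\le T}\frac{e_p}p\ll\sqrt\Xi .
\]
Thus $\|F_\Xi R^+\|\le\exp(O(\sqrt\Xi))$. By the decay of $\psi^*$, the right-hand side of \eqref{Mink} is $\ll T^{-x/20}\exp(O(\sqrt{|x|L}))\ll T^{-x/24}$.
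\end{proof}

\begin{lemma}\label{Zeros}
Put $\cN(t)=\sum_{|\gamma-t|\le1/\kappa}e^{\kappa|\beta-1/2|}$. Then $\EE\,\cN(t)^k\ll1$ for all resonators.
\end{lemma}

\begin{proof}
We use Selberg's lemma (\cite[Lemma 14]{S2}; see also \cite[Lemma 2.1]{CS}). Let $r=\pi/(2\kappa)$. Suppose that $f$ is holomorphic on the half-strip $\Re s\ge\alpha$, $|\Im s-t|\le r$, and that $f(s)=1+O(e^{-\kappa'\Re s})$ there for some $\kappa'>\kappa$. Then, summing over the zeros $\beta'+i\gamma'$ of $f$ in the half-strip,
\begin{multline*}
\frac{2\pi}\kappa\sum\cos(\kappa(\gamma'-t))\sinh(\kappa(\beta'-\alpha))
=\int_{-r}^r\cos(\kappa u)\log|f(\alpha+it+iu)|\,du\\
+\int_\alpha^\infty\sinh(\kappa(y-\alpha))\log|f(y+it+ir)f(y+it-ir)|\,dy .
\end{multline*}
We take $f=\zeta M$, $\alpha=1/2-1/L$ and $\kappa'=L/20$. All terms on the left are nonnegative. Since the zeros of $\zeta$ are symmetric about the critical line, the sum is $\gg\cN(t)$. Put $F(x,t)=\log(1+|f(\frac12+x+it)-1|)$. Then
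\[
\cN(t)\ll\kappa\int_{-r}^rF(-1/L,t+u)\,du+\kappa\sum_\pm\int_{-1/L}^\infty e^{\kappa x}F(x,t\pm r)\,dx .
\]
As $F^k\ll|f-1|^2$, Lemma \ref{Moll} gives $(\EE F(x,t)^k)^{1/k}\ll e^{-5\kappa x/3}$. Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $s=\frac12+x+it$ with $x\ge0$, where $t$ is not an ordinate. Integrating Selberg's formula for $\zeta'/\zeta$ (\cite[Theorem 14.20]{T}, which is unconditional) from $s$ to $s+\infty$, we obtain
\[
|\log\zeta(s)-P_0(s)|\le\sum_\rho|Z((s-\rho)\log X)|+O(X^{-x}),\quad
Z(w)=\int_0^\infty\frac{e^{-w-u}-e^{-2(w+u)}}{(w+u)^2}\,du .
\]
Where $|w+u|\ge1$ we estimate the integrand trivially, and elsewhere it equals $(w+u)^{-1}+O(1)$. This gives
\[
Z(w)\ll\frac{e^{-\Re w}+e^{-2\Re w}}{1+(\Im w)^2}\Big(1+\log^+\frac1{|w|}\Big).
\]
For $w=(s-\rho)\log X$ the numerator is at most $2X^{-x}e^{\kappa|\beta-1/2|}$. The zeros with $|\gamma-t|>\sqrt T$ therefore contribute $O(X^{-x})$, and
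\begin{equation}\label{ptw}
|\log\zeta(s)-P_0(s)|\ll X^{-x}\Big(\cM(t)+\sum_{|\gamma-t|\le1/\kappa}e^{\kappa|\beta-1/2|}\log^+\frac1{\kappa|s-\rho|}\Big),
\end{equation}
where $\cM(t)=1+\sum_{|j|\le\kappa\sqrt T}\cN(t+j/\kappa)/(1+j^2)$. Lemma \ref{Zeros} gives $\EE\cM\ll1$.

Let $m>0$. Uniformly in $y_0\in\RR$ we have
\[
\int_0^\infty y^{m-1}X^{-y}\Big(1+\log^+\frac1{\kappa|y-y_0|}\Big)dy\ll L^{-m}.
\]
So \eqref{ptw} yields $(\te_m-P_m)(\s+it)\ll X^{1/2-\s}L^{-m}\cM(t)$, which proves \eqref{P1a}. Moreover,
\[
\EE\sup_{0\le v\le H}\cN(t+v)^k\ll\sum_{0\le j\le\kappa H+1}\EE\,\cN(t+j/\kappa)^k\ll L .
\]
Hence $\EE\sup_v\cM(t+v)\ll L^{1/k}$, which proves \eqref{P1b}.

For $m=0$ it remains to treat the sum in \eqref{ptw}. On the interval $|t-\gamma|\le1/\kappa$, the maximum of $|R|^2$ is $\ll\kappa\int(|R|^2+|R'/\kappa|^2)\,dt$. So on this interval
\[
\int|R(t)|^2\log\frac1{\kappa|t-\gamma|}\,dt\ll\int\big(|R(t)|^2+|R'(t)/\kappa|^2\big)\,dt .
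\]
Thus the expectation of the sum is $\ll U^{-1}\int\cN(t)(|R(t)|^2+|R'(t)/\kappa|^2)\,dt$, taken over the $2/\kappa$-neighbourhood of $J$. Since $R'/\kappa$ is a resonator multiplied by a number of modulus at most $1$, this is $O(1)$ by Lemma \ref{Zeros}.
\end{proof}

\section{\textbf{Proof of Proposition \ref{P2}}}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $W$ be the operator which multiplies the $q$-th Fourier coefficient by $w(q)=\max(0,1-\hgt(q)/\kappa)$. Since $|v_p|\le v_p^2$, we have $\sum_q|\widehat\Phi(q)|^2\hgt(q)\le\cE(\Phi)\le\kappa/2$. Hence $\|W\Phi\|\ge\langle W\Phi,\Phi\rangle\ge1/2$. We take $R=W\Phi/\|W\Phi\|$. By \eqref{MV},
\[
\EE|G(t)|\ll\|G\,W\Phi\|\le\|G\Phi\|+\|G\,W\Phi-W(G\Phi)\| .
\]
The $q$-th coefficient of the last difference is $\sum_ng_n\widehat\Phi(q/n)(w(q/n)-w(q))$. Here $|w(q/n)-w(q)|\le\kappa^{-1}\log n$, and this factor vanishes unless both $q$ and $q/n$ have height at most $2\kappa$. We replace all coefficients by their absolute values. Then Lemma \ref{Schur} with $\Theta=2\kappa$ bounds the contribution of prime $n$, and the triangle inequality bounds that of composite $n$.
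\end{proof}

We add two tools for applying this proposition. For $|b|\le1/2$, choose $|r|\le1$ with $\bar r/(1+|r|^2)=b$, and put $\varphi_b(z)=(1+rz)/\sqrt{1+|r|^2}$. For a finitely supported sequence $b=(b_p)$ with $|b_p|\le1/2$, put $\Psi_b=\prod_p\varphi_{b_p}(z_p)$. Then $\|\Psi_b\|=1$, and under the density $|\Psi_b|^2$ the $z_p$ are independent with means $b_p$. Direct calculation gives
\begin{equation}\label{tilt}
\cE(\Psi_b)\le4\sum_p|b_p|^2\log p,\qquad\|\Psi_b^2\|^2=\prod_p(1+2|b_p|^2).
\end{equation}
Note also that $\cE$ is additive on products of functions of norm $1$ in disjoint sets of variables.

\begin{lemma}\label{IBP}
If $\|\Phi\|=1$ and $G=\sum_pg_pz_p$, then
\[
\|G\Phi\|\le\Big(\sum_p|g_p|^2\Big)^{1/2}+2\Big(\cE(\Phi)\sum_p\frac{|g_p|^2}{\log p}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\|G\Phi\|^2=i\sum_pg_p\int z_p\frac{\partial}{\partial\theta_p}\big(\overline G|\Phi|^2\big)
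\le\sum_p|g_p|^2+2\|G\Phi\|\sum_p|g_p|\,\|\partial\Phi/\partial\theta_p\| .
\]
Apply the Cauchy--Schwarz inequality to the last sum and solve for $\|G\Phi\|$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T4}}}

The next lemma is a variant of the denseness lemma in Bagchi's proof of universality.

\begin{lemma}\label{Dense}
Let $1/2\le\s<1$, $m>0$ and $y\ge2$. The finite sums $\sum_{p>y}b_pp^{-\s-iv}(\log p)^{-m}$ with $|b_p|\le1/2$, as functions of $v$, are dense in $C[0,H]$.
\end{lemma}

\begin{proof}
These sums form a convex balanced set. If it is not dense, the Hahn--Banach theorem gives a nonzero complex measure $\mu$ on $[0,H]$ whose transform $g(w)=\int e^{-ivw}d\mu(v)$ satisfies $\sum_pp^{-\s}(\log p)^{-m}|g(\log p)|<\infty$. The function $g$ is bounded in the lower half-plane and is not identically zero. So $\int\log|g(r)|\,(1+r^2)^{-1}dr>-\infty$, and hence $\limsup_{r\to+\infty}r^{-1}\log|g(r)|=0$.

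By \cite[Theorem 6.4.14]{La}, an entire function $F$ of exponential type with $\limsup_{r\to+\infty}r^{-1}\log|F(r)|>-1$ satisfies $\sum_p|F(\log p)|=\infty$. The choice $F(w)=e^{-(1+\s)w/2}g(w)$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $k\ge2$ with $k>1/m$. Let $y$ be large in terms of $\e$, and let $T$ be large in terms of $y$. Let $c_p$ be the coefficient of $p^{-it}$ in $P_m(\s+it)$. Thus $0\le c_p\le p^{-\s}(\log p)^{-m}$, with equality on the right for $p\le X$. Put
\[
a_0(v)=\sum_{p\le y}\sum_{j\ge1}j^{-m-1}(\log p)^{-m}p^{-j(\s+iv)}.
\]
Estimating the higher powers of primes $p>y$ trivially, we have
\begin{equation}\label{split}
P_m(\s+it+iv)=a_0(v)+\sum_{p>y}c_pp^{-it-iv}+O\Big(\sum_{p\le y}|p^{-it}-1|+(\log y)^{-m}\Big),
\end{equation}
uniformly in $v$ and $y$. Let $\Phi_0$ be $\prod_{p\le y}(1+z_p)^n$, normalized to have norm $1$. We choose $n=n(y)$ so large that $\sum_{p\le y}\|(z_p-1)\Phi_0\|\le(\log y)^{-m}$.

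(i) Let $\cQ$ be the set of primes in $(L^2,L^3]$ if $\s=1/2$, and in $(L,2L]$ if $\s>1/2$. In both cases
\[
\cV:=\sum_{p\in\cQ}c_p^2\asymp V(T)^2L^{-1}\log L .
\]
Put $b_p=(a-a_0(0))c_p/\cV$ for $p\in\cQ$, and $b_p=0$ otherwise. Then
\[
\sum c_pb_p=a-a_0(0),\qquad b_p\ll c_1,\qquad\sum|b_p|^2\ll c_1^2L/\log L .
\]
If $c_1$ is small, $\Phi=\Phi_0\Psi_b$ is defined and $\cE(\Phi)\le\kappa/2$ by \eqref{tilt}. Take $R$ from Proposition \ref{P2}, and apply that proposition to $z_p-1$ for $p\le y$ and to $G=\sum_{p>y}c_p(z_p-b_p)$. By independence $\|G\Phi\|^2\le\sum_{p>y}c_p^2\ll(\log y)^{-2m}$, while $\sum c_p^2\log p=o(L)$. Together with \eqref{split} and \eqref{P1a}, this gives $\EE|\te_m(\s+it)-a|\ll(\log y)^{-m}$.

Hence the set $\mathcal S$ in (i) has weighted probability at least $1/2$. By the Cauchy--Schwarz inequality and \eqref{MV}, $\meas(\mathcal S)\gg U/\|R^2\|^2$. The coefficients of $R$ are majorized by those of $2\Phi_0\Psi_{|b|}$. So \eqref{tilt} gives $\|R^2\|^2\ll_y\exp(O(c_1^2L/\log L))$. This proves (i) if $c_1$ is small.

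(ii) By Lemma \ref{Dense}, choose $b$ supported on $p>y$ and independent of $T$ such that
\[
\sup_{0\le v\le H}\Big|a_0(v)+\sum_pb_pc_pp^{-iv}-f(v)\Big|\le(\log y)^{-m}.
\]
For large $T$, the fixed polynomial $R=\Phi_0\Psi_b$ is a resonator. Put
\[
G_j(v)=\sum_{p>y,\ 2^j<\log p\le2^{j+1}}c_p(p^{-it}-b_p)p^{-iv}.
\]
By \eqref{MV}, the $2k$-th weighted moments of $G_j(v)$ and $G_j'(v)$ are comparable to the corresponding moments under the density $|R|^2$ on the torus. There the summands are independent with mean zero. Hence the Marcinkiewicz--Zygmund inequality gives
\[
\EE|G_j(v)|^{2k}\ll2^{-2kjm},\qquad\EE|G_j'(v)|^{2k}\ll2^{2kj(1-m)}.
\]
Since $\sup_v|G_j|^{2k}\le|G_j(0)|^{2k}+2k\int_0^H|G_j|^{2k-1}|G_j'|\,dv$, H\"older's inequality shows that $\EE\sup_v|G_j|\ll2^{j/(2k)-jm}\le2^{-jm/2}$. We sum over $j$ and use \eqref{split} and \eqref{P1b} to obtain
\[
\EE\sup_{0\le v\le H}|\te_m(\s+it+iv)-f(v)|\ll(\log y)^{-m/2}.
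\]
So the set in (ii) has weighted probability at least $1/2$. As $R$ is bounded independently of $T$, its measure is $\gg U$.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{T1} and \ref{T2}}}

The following formula extends \cite[Lemma 1]{I1} to real orders.

\begin{lemma}\label{Litt}
Let $1/2\le\s<1$, $m>0$ and $t>0$. Then $\eta_m(\s+it)=i^m\te_m(\s+it)+Y(t)$, where
\[
Y(t)=\frac{2\pi}{\Gamma(m)}\sum_{0<\gamma<t,\ \beta>\s}\int_0^{\beta-\s}(t-\gamma+ix)^{m-1}dx .
\]
Moreover, $\te_m(\s+it)\ll\log(t+2)$.
\end{lemma}

\begin{proof}
By continuity from the left, we may assume that $t$ is not an ordinate. Apply Cauchy's theorem to $(t+i(s-\s))^{m-1}\log\zeta(s)$ in the half-strip $\Re s>\s$, $0<\Im s<t$, cut along the segments from $\s+i\gamma$ to $\rho$. All singularities on the boundary are integrable, and the value of $\log\zeta$ above a cut exceeds the value below it by $2\pi i$. Multiply the resulting identity by $i/\Gamma(m)$. Then the left and lower sides give $\eta_m$, the upper side gives $-i^m\te_m$, and the cuts give $-Y$. The last assertion follows from the formula $\log\zeta(s)=\sum_{|t-\gamma|\le1}\log(s-\rho)+O(\log t)$ for $t\ge2$, $\Re s\le2$ \cite[Theorem 9.6 (B)]{T}.
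\end{proof}

If $m\le1$, the integrands in $Y(t)$ have arguments in $[-(1-m)\pi/2,0]$ and moduli $\gg t^{m-1}$. Hence
\begin{equation}\label{Ylow}
\Re Y(t)\gg t^{m-1}\Delta_\s(t)\qquad(0<m\le1).
\end{equation}
Next we show that $Y$ is nearly constant on most intervals of length $U$.

\begin{lemma}\label{Block}
Let $0<m\le1$, $H\ge0$ and $1\le D\le L$. Suppose that $T$ is large and $\Delta_\s(2T+H)\le DT^{1-m}$. Then, for all $u$ in a subset of $[T,2T-U]$ of measure at least $T/2$,
\[
Y(u)\ll D,\qquad\frac1U\int_u^{u+U}\sup_{0\le v\le H}|Y(t+v)-Y(u)|\,dt\le T^{-m^2/20}.
\]
\end{lemma}

\begin{proof}
Put $g_b(u)=\int_0^b(u+ix)^{m-1}dx$ for $u>0$, and $g_b(u)=0$ for $u\le0$. Then $Y(t)$ is a constant multiple of $\sum g_{\beta-\s}(t-\gamma)$. For $u>0$ we have $|g_b(u)|\le bu^{m-1}$ and $|g_b'(u)|\le(1-m)\int_0^b|u+ix|^{m-2}dx$. It follows that $g_b$ has total variation $O(b^m)$, and that $\int_\RR|g_b(u+w)-g_b(u)|\,du\ll bw^m$ for $w>0$. Therefore, for $0\le w\le U$,
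\[
\int_T^{2T}|Y(u)|\,du\ll DT,\qquad\int_T^{2T-U}|Y(u+w)-Y(u)|\,du\ll DT^{1-m/10}.
\]
There are $O(TL)$ zeros up to height $2T+H$, so H\"older's inequality also gives
\[
\int_T^{2T}\sup_{0\le v\le H}|Y(t+v)-Y(t)|\,dt\ll\sum_{\substack{0<\gamma<2T+H\\ \beta>\s}}(\beta-\s)^m\ll(TL)^{1-m}(DT^{1-m})^m\le LT^{1-m^2}.
\]
Thus the second quantity in the lemma has mean value $O(LT^{-m^2/10})$ in $u$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (I). If $m>1$, then $Y=0$, and (III) follows from Theorem \ref{T4} (ii). If $m\le1$, Lemma \ref{Block} applies with bounded $D$. For the $u$ which it provides, $Y(u)$ lies within $\e/3$ of a point $y_u$ of a fixed finite set. Apply Theorem \ref{T4} (ii) on $[u,u+U]$ to $i^{-m}(f-y_u)$, with accuracy $\e/3$. Only finitely many functions occur, so the result is uniform in $u$. The $t$ with $\sup_v|Y(t+v)-Y(u)|\ge\e/3$ have measure $O(UT^{-m^2/20})$. Hence the set in (III) meets $[u,u+U]$ in measure $\gg U$. Integrating over $u$, we see that it meets $[T,2T]$ in measure $\gg T$. This proves (III).

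Clearly (III) implies (II) and denseness.

Assume (II) with $m\le1$. For some $\delta>0$ and all large $T$, the function $\eta_m(\s+it)$ is $O(1)$ on a subset of $[\delta T,T]$ of measure at least $\delta T$. By \eqref{P1a} with $R=1$ and by \eqref{MV}, the mean value of $|\te_m(\s+it)|$ on $[\delta T,T]$ is bounded. So $Y(t)\ll1$ for some $t\in[\delta T,T]$, and \eqref{Ylow} gives $\Delta_\s(\delta T)\ll T^{1-m}$. This is (I).

Finally let $m>1$, and suppose that some zero has $\beta>\s$. For zeros with $t-\gamma\ge m$, the integrand in $Y(t)$ has real part at least $\frac12(t-\gamma)^{m-1}$. The other zeros contribute $O(\log t)$. By Lemma \ref{Litt}, $\Re\eta_m(\s+it)\to+\infty$, so (II) fails. Since $\eta_m$ is bounded on bounded intervals, its real part is bounded below, and its values are not dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Apply Lemma \ref{Block} with $H=0$ and $D=cV(T)$. If $c$ is small, the $u$ which it provides satisfy $|a-Y(u)|\le c_1V(T)$. Apply Theorem \ref{T4} (i) on $[u,u+U]$ to the point $i^{-m}(a-Y(u))$, with accuracy $\e/2$. Then remove the set, of measure $O(UT^{-m^2/20})$, on which $|Y(t)-Y(u)|\ge\e/2$. There remains a set of measure at least $\frac12UT^{-1/\log L}$ on which $|\eta_m(\s+it)-a|<\e$. Integration over $u$ proves (i).

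(ii) Otherwise $t^{m-1}\Delta_\s(t)/\log t\to\infty$. Then $\Re\eta_m(\s+it)\to+\infty$ by Lemma \ref{Litt} and \eqref{Ylow}, and the values are not dense.

(iii) By \eqref{Ylow}, every $t$ in the set satisfies $|\te_m(\s+it)|\gg L^{1-\s+\delta}$. Take $k=2$ and fix $0<\delta_1<\min(\delta,\s-1/2)$. By \eqref{P1a} with $R=1$, we have $|\te_m-P_m|\le1$ outside a set of measure $O(TX^{1/2-\s})$. The primes $p\le L$ and the higher prime powers contribute $O(L^{1-\s})$ to $P_m$.

Now let $Q=2^jL\le X^2$ with $j\ge0$, and put $n=\lfloor L/(2\log2Q)\rfloor$. By \eqref{MV}, the part of $P_m$ with $Q<p\le2Q$ has $2n$-th moment $\ll n!\,Q^{n(1-2\s)}$. So it is at most $L^{1/2}Q^{1/2-\s+\delta_1}$ in modulus, outside a set of measure $\ll TQ^{-2n\delta_1}\le T^{1-\delta_1/2}$. Summing over $j$, we get $\te_m(\s+it)\ll L^{1-\s+\delta_1}$ outside a set of measure $O(T^{1-\delta'})$. This proves (iii).
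\end{proof}

\section{\textbf{Proof of Theorem \ref{T3}}}

Zeros off the critical line change $I_h(t)$ by a real number, which we can bound but cannot prescribe. We therefore make the contribution of the primes run quickly along a horizontal segment through $a$. It does so in a time too short for the contribution of the zeros to change.

\begin{proof}[Proof of Theorem \ref{T3}]
Take $k=2$ and $J=[3T/2,3T/2+U]$, and put
\[
\nu=\delta/4,\qquad h_0=\min(h,1),\qquad A=1+h_0L .
\]
Implied constants may depend on $\delta$. Let $B(t)=\sum c_nn^{-it}$ be defined like $I_h(t)$, with $P_0$ in place of $\log\zeta$. Then
\[
c_n=\frac{\Lambda_X(n)}{\sqrt n\log n}\cdot\frac{1-n^{-ih}}{ih_0\log n}\ll\frac1{\sqrt n}\min\Big(1,\frac1{h_0\log n}\Big),
\]
where the second fraction is read as $1$ if $h=0$. By Mertens' estimates, $\sum|c_n|^2\ll\log L$ and
\begin{equation}\label{cn}
\sum_p\Big(\sum_{j\ge1}j|c_{p^j}|\Big)^2\log p\ll\frac LA,\qquad
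\sum_{n\ \mathrm{composite}}|c_n|\log n\ll\frac LA\log2A .
\end{equation}
Put $D(t)=I_h(t)-B(t)$. By \eqref{P1a} with $m=0$, there is an absolute constant $K_0$ such that, for every resonator,
\begin{equation}\label{DK}
\EE|D(t)|\le K/3,\qquad\text{where }K=K_0\max(1,h)\le K_0A^{1/2-4\nu}.
\end{equation}

Let $A_0=A_0(\delta)$ be a large constant, and let $\cQ_0$ be the set of primes with $L^{\nu/2}<\log p\le L^{\nu/2}+1$. If $A\le A_0$, let $\cQ_1$ be empty. If $A>A_0$, put
\[
\omega=A^\nu/h_0,\qquad\ell=h_0A^{-2\nu},\qquad\cQ_1=\{p\mid\omega<\log p\le2\omega\}.
\]
Since $L^\nu\le\omega\le2LA^{\nu-1}$, the two sets are disjoint and consist of primes below $X$. These primes exceed $\exp(L^{\nu/2})$. So the prime number theorem with the classical error term evaluates the sums over $\cQ_0$ and $\cQ_1$ below with errors smaller than any power of $1/L$. For the same reason, all the numbers $b_p$ below are less than $1/2$ in modulus.

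\smallskip
\emph{Step 1: the primes outside $\cQ_0\cup\cQ_1$.}
Let $B^\flat$ be the part of the polynomial $B$ formed by the powers of these primes. Put $\lambda=\lambda_0A^\nu$, where $\lambda_0>0$ is a small absolute constant. Integrating over the torus and over $w\in\CC$, and using $\|B^\flat\|^2\ll\log L$, we find that
\[
\iint\Big(\lambda^2|B^\flat-w|^2+\frac{|w|^2}{\log L}\Big)e^{-2\lambda|B^\flat-w|}\ll\lambda^{-2}\asymp\iint e^{-2\lambda|B^\flat-w|}.
\]
So for some $w=a_0$ the same inequality holds between the integrals over the torus alone. Let $\Phi^\flat$ be $\exp(-\lambda|B^\flat-a_0|)$, normalized to have norm $1$. Then
\begin{equation}\label{pin}
a_0\ll\sqrt{\log L},\qquad\|(B^\flat-a_0)\Phi^\flat\|\ll A^{-\nu}.
\end{equation}
Moreover $|\partial\Phi^\flat/\partial\theta_p|\le\lambda\Phi^\flat\sum_jj|c_{p^j}|$. Hence $\cE(\Phi^\flat)\ll\lambda_0^2LA^{2\nu-1}$ by \eqref{cn}, and we can choose $\lambda_0$ so that $\cE(\Phi^\flat)\le\kappa/4$.

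\smallskip
\emph{Step 2: the primes in $\cQ_0$.}
The integral of $|1-e^{-ihu}|^2$ over any interval of length $1$ is $\gg h_0^2$. Hence $\cV=\sum_{\cQ_0}|c_p|^2$ satisfies $L^{-3\nu/2}\ll\cV\ll L^{-\nu/2}$. For $p\in\cQ_0$ put $b_p=(a-a_0)\overline{c_p}/\cV$. Then
\begin{equation}\label{Q0}
\sum_{\cQ_0}c_pb_p=a-a_0,\qquad\sum_{\cQ_0}|c_pb_p|\log p\ll L^\nu,\qquad\sum_{\cQ_0}|b_p|^2\log p\ll L^{3\nu}.
\end{equation}

\smallskip
\emph{Step 3: the primes in $\cQ_1$, when $A>A_0$.}
Put $u_p=\omega^{-1}\log p$ and $r=\lceil1/\nu\rceil$. Since $h\omega\ge A^\nu$, for $0\le j\le2r$ we have
\[
A^{2\nu}\sum_{\cQ_1}|c_p|^2u_p^j=\int_1^2(2-2\cos h\omega u)\,u^{j-3}du+O(L^{-1})=2\int_1^2u^{j-3}du+O(A^{-\nu}).
\]
The matrix $(\int_1^2u^{j+j'-3}du)_{0\le j,j'\le r}$ is positive definite. So, if $A_0$ is large, there is $Q\in\CC[u]$ of degree at most $r$, with bounded coefficients, such that $A^{2\nu}\sum_{\cQ_1}|c_p|^2Q(u_p)u_p^j$ equals $i$ for $j=1$ and vanishes for the other $j$ with $0\le j\le r$. Put
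\[
b_p=KA^{3\nu}\overline{c_p}\,Q(u_p)\quad(p\in\cQ_1),\qquad g(v)=\sum_{\cQ_1}c_pb_pp^{-iv}.
\]
As $\ell\omega=A^{-\nu}$, Taylor's formula gives
\begin{equation}\label{Q1}
g(0)=0,\qquad\ell g'(v)=K(1+O(A^{-r\nu}))=K+O(A^{-1/2})\quad(|v|\le\ell).
\end{equation}
Also $\sum_{\cQ_1}|b_p|^2\log p\ll\omega K^2A^{4\nu}\ll LA^{-3\nu}$.

\smallskip
\emph{Step 4: the value of $B$.}
Put $\Phi=\Phi^\flat\Psi_b$. By \eqref{tilt}, $\cE(\Phi)\le\kappa/2$ if $A_0$ and $T$ are large. Let $R$ be the resonator of Proposition \ref{P2}.

Under the density $|\Phi|^2$, the sum $\sum_{\cQ_0\cup\cQ_1}c_pz_p$ has mean $a-a_0$ and variance $O(L^{-\nu/2}+A^{-2\nu})$. The higher powers of these primes contribute $O(L^{-\nu/2}+A^{-\nu})$ to $B$. With \eqref{pin} and $A\le2L$, we get $\|(B-a)\Phi\|\ll A^{-\nu/4}$. By Proposition \ref{P2} and \eqref{cn},
\begin{equation}\label{Ba}
\EE|B(t)-a|\ll A^{-\nu/4}.
\end{equation}
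If $A\le A_0$, then $h\le1$, and the theorem follows from \eqref{DK} and \eqref{Ba}. From now on let $A>A_0$, so that $L/A\asymp1/h_0$.

\smallskip
\emph{Step 5: the derivative of $B$.}
Fix $|v|\le\ell$. Then $B'(t+v)=G(t)$, where $G$ has coefficients $g_n=-ic_nn^{-iv}\log n\ll n^{-1/2}\min(\log n,1/h_0)$. We have
\[
\sum_p|g_p|^2\ll\frac{\log A}{h_0^2},\qquad\sum_p\frac{|g_p|^2}{\log p}\ll\frac1{h_0},\qquad\sum_{n\ \mathrm{composite}}|g_n|\ll\frac{\log A}{h_0}.
\]
We claim that $\|(G-K/\ell)\Phi\|\ll A^\nu/h_0$. The composite terms are acceptable by the third bound. The primes outside $\cQ_0\cup\cQ_1$ are acceptable by Lemma \ref{IBP}, because $\cE(\Phi^\flat)\ll A^{2\nu}/h_0$. The sum over $\cQ_0\cup\cQ_1$ has variance $O(h_0^{-2}\log A)$. Its mean is $K/\ell+O(A^\nu/h_0)$ by \eqref{Q0}, \eqref{Q1} and $L^\nu\le A^\nu/h_0$. This proves the claim.

The other two terms in Proposition \ref{P2} are $O(1/h_0)$. Hence $\EE|B'(t+v)-K/\ell|\ll A^\nu/h_0$. Integrating over $v$ and using \eqref{Ba}, we obtain
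\begin{equation}\label{sweep}
\EE\sup_{|v|\le\ell}\big|B(t+v)-a-Kv/\ell\big|\ll A^{-\nu/4}.
\end{equation}

\smallskip
\emph{Step 6: the contribution of the zeros.}
Put $E_m(t)=(\te_m-P_m)(\frac12+it)$. Almost everywhere $D'(t)=h_0^{-1}(E_0(t+h)-E_0(t))$, so \eqref{P1a} gives
\begin{equation}\label{Dvar}
\EE\sup_{|v|\le\ell}|D(t+v)-D(t)|\ll\ell/h_0=A^{-2\nu}.
\end{equation}
For $m=1$ the function $Y$ in Lemma \ref{Litt} is real, and $iP_1(\frac12+it)$ is a primitive of $P_0(\frac12+it)$. Hence $\Im D(t)=h_0^{-1}\Re(E_1(t+h)-E_1(t))$, and \eqref{P1a} gives
\begin{equation}\label{Dim}
\EE|\Im D(t)|\ll1/(h_0L)\ll A^{-1}.
\end{equation}

By Markov's inequality and \eqref{DK}, there is $t\in J$ at which $|D(t)|\le K$ and the three quantities averaged in \eqref{sweep}, \eqref{Dvar} and \eqref{Dim} are all $O(A^{-\nu/4})$. For this $t$ and all $|v|\le\ell$,
\[
I_h(t+v)=a+Kv/\ell+\Re D(t)+O(A^{-\nu/4}).
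\]
We choose $v=-\ell\Re D(t)/K$. Since $\nu/4=\delta/16$, this completes the proof.
\end{proof}

\section{\textbf{Note}}

We have not solved Problem \ref{DP}. When $h\log T$ is bounded, the errors in both propositions are of constant size, and our method gives no more than Theorem \ref{T3} states.

There is also a gap between the sufficient condition (i) and the necessary condition (ii) of Theorem \ref{T2}. By Lemma \ref{Litt}, it is tied to the maximal order of $\te_m$, which is unknown even under the Riemann Hypothesis. The conjectures of Montgomery \cite{M} and of Farmer, Gonek and Hughes \cite{FGH} suggest that $\te_m(\s+it)\ll(\log t)^{1-\s+o(1)}$. If this bound holds, then by \eqref{Ylow} the values of $\eta_m$ cannot be dense when $\Delta_\s(T)\ge T^{1-m}(\log T)^{1-\s+\delta}$ for all large $T$. In that case $1-\s$ is also the threshold exponent for denseness itself, including on the critical line.

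\end{document}
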